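\documentclass{amsart}
\usepackage{amssymb,amsmath,mathtools,enumitem,a4wide}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Large deviations beyond blow-up]{Large deviations for the stochastic heat equation beyond blow-up of the skeleton equation}
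\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the small-noise large deviation principle (LDP) for the one-dimensional stochastic heat equation with space-time white noise, a noise coefficient of order $u^\gamma$ with $\gamma>1$, and a drift of at most the same order. The skeleton equation then blows up at finite cost, and the solutions are not exponentially tight even in $L^1$. We show that global well-posedness of the stochastic equation alone implies a full LDP, on a space of $[0,\infty]$-valued paths that are followed through and after blow-up. This covers Mueller's equation in the whole range $1<\gamma\le 3/2$. The rate function is explicit. Paths of finite cost can be infinite on an arbitrary compact set and return from there.

If the drift is of lower order, the same LDP holds for every $\gamma>1$ and every regularization of the coefficients at large values, and the rate function is the lower semicontinuous envelope of the Freidlin--Wentzell action. If the drift is of order $u^\gamma$, the rate function can be strictly smaller than this envelope. As an application, we identify the zero-noise limit of equations whose blow-up is prevented by the noise.
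\end{abstract}

\maketitle

\section{Introduction}

For small $\eps>0$, we study positive solutions of the stochastic heat equation on $\T=\R/\mathbb Z$:
\begin{equation}\label{eq:SPDE}
\partial_tu^\eps=\partial_x^2u^\eps+f(u^\eps)+\sqrt\eps\,\sigma(u^\eps)\dot W,\qquad u^\eps(0)=u_0,
\end{equation}
where $\dot W$ is space-time white noise. Its large deviations are expected to be governed by the \emph{skeleton equation}
\begin{equation}\label{eq:skel}
\partial_tu=\partial_x^2u+f(u)+\sigma(u)\psi,\qquad u(0)=u_0,
\end{equation}
in which a control $\psi\in L^2((0,T)\times\T)$ has cost $\frac12\|\psi\|_{L^2}^2$. For noise coefficients of at most linear growth this is well established, see \cite{So92,CR04,BDM08,S21,ST26}. Superlinear noise has been treated when a dissipative drift compensates for it, see for instance \cite{W24}.

Recent abstract results isolate what such proofs need. Theewis \cite{T25} replaced coercivity by well-posedness and two a priori estimates. Theewis and Veraar \cite{TV26} then showed that, under structural assumptions from the local theory, an LDP follows from
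\begin{enumerate}[label=\textup{\roman*.},ref=\textup{\roman*}]
\item\label{c1} global well-posedness of the stochastic equation, and
\item\label{c2} global well-posedness of the skeleton equation for every control.
\end{enumerate}

Condition \ref{c2} fails for a basic non-coercive model, Mueller's equation, which is \eqref{eq:SPDE} with $f=0$ and $\sigma(u)=u^\gamma$. It has global solutions for $1<\gamma<3/2$ by Mueller \cite{M91} and for $\gamma=3/2$ by Salins \cite{S23}. Yet a large constant control makes \eqref{eq:skel} blow up as early as one likes. The noise can even prevent the blow-up caused by a drift $f(u)=u^\beta$ \cite{S24}, and then \ref{c2} fails already for $\psi=0$. In these cases, a singularity has finite cost and the process survives it. Estimates obtained by stopping at a high level, as in \cite{GSS}, do not describe what happens afterwards.

In this paper we prove a full LDP for \eqref{eq:SPDE} \textbf{without condition \ref{c2}}. We assume that $\sigma(u)\asymp u^\gamma$ and $f(u)=O(u^\gamma)$ at infinity, for some $\gamma>1$.
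\begin{itemize}
\item Condition \ref{c1} alone implies an LDP on a space of $[0,\infty]$-valued paths (Theorem \ref{th:main}). The rate function is the Freidlin--Wentzell action of the finite part of the path. The set on which the path is infinite costs nothing, but it must satisfy two geometric constraints.
\item If $f(u)=o(u^\gamma)$, the rate function is the lower semicontinuous envelope of the classical action, and the LDP holds for any regularization of the coefficients at large values (Theorem \ref{th:reg}). This includes the range $\gamma>3/2$, where the noise can cause explosion \cite{M00}.
\item For $f(u)=\sigma(u)=u^\gamma$, the rate function is strictly smaller than the envelope at some paths (Proposition \ref{prop:gap}). Hence it cannot be obtained by relaxing the action of classical skeleton solutions.
\end{itemize}
To the best of our knowledge, no full LDP was known for Mueller's equation for any $\gamma>1$.

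After blow-up, the control no longer determines the path. So there is no limiting solution map to which the usual weak convergence criterion \cite{BD00,BDM08} could be applied. We use the underlying variational formula for the upper bound, together with a Harnack inequality that involves the equation only below a given level.

The main work is the lower bound. It requires approximating every path of finite cost by regular ones, a problem familiar from conservative SPDEs \cite{FG23}. Here the singular set can be any compact set, and it can spread over an interval in zero time. We approximate \emph{from above}. Just before each singularity, a cheap control creates a very large amount of mass, which covers the singular set. An absorbing control removes the excess before it reaches the finite part of the path, and a Hardy inequality shows that this costs almost nothing. The bound on the excess is a first-moment estimate, so it remains valid at heights where the noise is no longer small.

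For deterministic work on steering heat equations into or out of blow-up, see \cite{LS26,CDDV}.

\section{Main results}\label{sec:main}

We fix $T>0$ and write $Q=[0,T)\times\T$, $z=(t,x)$, $z_0=(t_0,x_0)$ and $\Hh=\partial_t-\partial_x^2$. Equations are understood in the sense of distributions for $t>0$. We call $v$ caloric, subcaloric or supercaloric if $\Hh v=0$, $\le0$ or $\ge0$. The forward cone of aperture $\Lambda\ge1$ at $z_0$ is
\[
\Gamma_\Lambda(z_0)=\{z\in Q: t>t_0,\ |x-x_0|\le\Lambda\sqrt{t-t_0}\}.
\]

\begin{assumption}\label{ass}
The functions $f,\sigma\colon[0,\infty)\to\R$ are locally Lipschitz, $\sigma(0)=0\le f(0)$, and $\sigma>0$ on $(0,\infty)$. There are $\gamma>1$ and $C_0\ge1$ such that
\[
C_0^{-1}y^\gamma\le\sigma(y)\le C_0y^\gamma,\qquad |f(y)|\le C_0y^\gamma,\qquad y\ge1.
\]
The initial value $u_0\in C(\T)$ is strictly positive.
\end{assumption}

This assumption is in force throughout. Equation \eqref{eq:SPDE} has a unique continuous mild solution up to an explosion time, and it is nonnegative by the comparison principle \cite{Sh94}. We call it \emph{global} if the explosion time is a.s.\ infinite.

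\subsection{The path space and the rate function}

For $u\colon Q\to[0,\infty]$, let $Z(u)=\{u=\infty\}$ and $O(u)=\{u<\infty\}$.

\begin{definition}\label{def:X}
The space $\X$ consists of all $u\colon Q\to[0,\infty]$ such that $Z(u)$ is closed in $Q$ and $u$ is continuous on $O(u)$. We say that $u_n\to u$ in $\X$ if
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} $u_n\to u$ locally uniformly on $O(u)$,
\item\label{C2} for every $z\in Z(u)$ there are $z_n\to z$ with $u_n(z_n)\to\infty$,
\item\label{C3} $1/(1+u_n)\to1/(1+u)$ in $L^1(Q)$.
\end{enumerate}
\end{definition}

On finite paths this is locally uniform convergence.

\begin{lemma}\label{lem:metric}
Convergence in $\X$ is induced by a separable metric $d$, and $d(u,v)\le3(T-T')$ whenever $u=v$ on $[0,T')\times\T$.
\end{lemma}

\begin{proof}
Put $Y_u=1/(1+u)$ and $w_u(z)=(T-t)\wedge\inf_{z'\in Q}(|z-z'|+Y_u(z'))$. Then $w_u$ is $1$-Lipschitz, $w_u\le Y_u$, and its zero set in $Q$ is $Z(u)$. Define
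\[
d(u,v)=\|w_u-w_v\|_\infty+\|w_uY_u-w_vY_v\|_\infty+\|Y_u-Y_v\|_{L^1}.
\]
This embeds $\X$ isometrically into the separable space $C(\overline Q)^2\times L^1(Q)$. Conditions \ref{C1} and \ref{C2} give $w_{u_n}\to w_u$ pointwise, hence uniformly. They also give $Y_{u_n}\to Y_u$ uniformly on each compact set $\{w_u\ge\eta\}$, $\eta>0$, so the second term tends to zero too. Conversely, convergence of the first term gives \ref{C2}, and division by $w_{u_n}$ in the second gives \ref{C1}. Finally, $w_u\wedge(T'-t)^+$ depends only on $u|_{[0,T')\times\T}$ and lies between $w_u-(T-T')$ and $w_u$.
\end{proof}

\begin{definition}\label{def:gen}
A path $u\in\X$ is \emph{admissible} if the following two conditions hold.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} \textup{(No spontaneous blow-up.)} Let $0\le s<t<T$, and let $J$ be either $\T$ or a closed arc at whose endpoints $u(t,\cdot)$ is finite. If $u$ is bounded on $[s,t)\times J$, then $u(t,\cdot)$ is finite on $J$.
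\item\label{A2} \textup{(No instantaneous return.)} If $z_0\in Z(u)$ and $\Lambda\ge1$, then $u(z)\to\infty$ as $z\to z_0$ in $\Gamma_\Lambda(z_0)$.
\end{enumerate}
A \emph{generalized solution} of \eqref{eq:skel} with control $\psi\in L^2(Q)$ is an admissible path $u$ with $u(0)=u_0$ and $\Hh u=f(u)+\sigma(u)\psi$ on $O(u)$.
\end{definition}

Every finite continuous path is admissible. We define $I\colon\X\to[0,\infty]$ by
\begin{equation}\label{eq:I}
I(u)=\tfrac12\inf\big\{\|\psi\|_{L^2(Q)}^2: u\text{ is a generalized solution with control }\psi\big\},
\end{equation}
with $\inf\varnothing=\infty$. Generalized solutions are strictly positive (Lemma \ref{lem:hardy}). So whenever $I(u)$ is finite,
\[
I(u)=\frac12\iint_{\{u<\infty\}}\Big(\frac{\partial_tu-\partial_x^2u-f(u)}{\sigma(u)}\Big)^2\dd x\dd t.
\]
The \emph{classical action} $I_0$ equals $I$ on paths that extend to elements of $C([0,T]\times\T)$, and is infinite otherwise.

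\subsection{The large deviation principles}

A family $(u^\eps)$ satisfies the LDP on $\X$ with rate function $I$ if $I$ has compact sublevel sets and, for all Borel sets $E\subset\X$,
\[
-\inf_{E^\circ}I\le\liminf_{\eps\downarrow0}\eps\log\P(u^\eps\in E)\le\limsup_{\eps\downarrow0}\eps\log\P(u^\eps\in E)\le-\inf_{\overline E}I.
\]

\begin{theorem}[LDP]\label{th:main}
Let Assumption \ref{ass} hold, and suppose that the solution $u^\eps$ of \eqref{eq:SPDE} is global for all small $\eps>0$. Then $(u^\eps)$ satisfies the LDP on $\X$ with the rate function \eqref{eq:I}.
\end{theorem}

For drifts of lower order, global existence for \eqref{eq:SPDE} is not needed either. A \emph{regularization} is a family of locally Lipschitz pairs $(f_\eps,\sigma_\eps)$ which agree with $(f,\sigma)$ on $[0,k_\eps]$, where $k_\eps\to\infty$, and for which \eqref{eq:SPDE} has a global solution. The truncations $f(\cdot\wedge k_\eps)$, $\sigma(\cdot\wedge k_\eps)$ are an example. No relation between $k_\eps$ and $\eps$ is imposed.

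\begin{theorem}[LDP for regularized equations]\label{th:reg}
Let Assumption \ref{ass} hold, and let $f(y)=o(y^\gamma)$ as $y\to\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{reg1} $I$ is the lower semicontinuous envelope of $I_0$ on $\X$.
\item\label{reg2} For every regularization, the solutions satisfy the LDP on $\X$ with rate function $I$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex}
(a) For a large constant $\psi$, the solution of \eqref{eq:skel} blows up at a time $t_*<T$, by comparison with an ODE. Continue it by $u=\infty$ on $[t_*,T)\times\T$. This is a generalized solution. The set $\{v\in\X:\|v\|_{L^1(Q)}>R\}$ is open and contains $u$, so
\[
\liminf_{\eps\downarrow0}\eps\log\P(\|u^\eps\|_{L^1(Q)}>R)\ge-I(u)>-\infty\qquad\text{for every }R.
\]
Hence there is no LDP with compact sublevel sets in $L^1(Q)$ or in $C([0,T]\times\T)$.

(b) Let $\omega\ge0$ be smooth on $[0,T]\times\T$, let $u=\omega^{-2/(\gamma-1)}$, and suppose that $u(0)=u_0$. Then $u$ is admissible and $|\Hh u|\le Cu^\gamma$ on $O(u)$, so $I(u)<\infty$. For smooth $u_0$, every compact subset of $(0,T)\times\T$ is therefore the singular set of a path of finite cost.
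\end{example}

\begin{remark}
The proofs use that space is one-dimensional, that solutions are positive, and that $f/\sigma$ is bounded at infinity. We make no claim for signed solutions or for drifts that grow faster than $\sigma$.
\end{remark}

\section{The skeleton equation beyond blow-up}\label{sec:skel}

Let $\G g$ be the solution of $\Hh v=g$, $v(0)=0$. The operator $\G$ maps bounded subsets of $L^2(Q)$ to bounded equicontinuous subsets of $C(\overline Q)$. We write $\partial_pD$ for the parabolic boundary of a region $D$, that is, its bottom and its lateral sides. Further, $B$ is a Brownian motion with $B_0=0$ and variance $2s$ at time $s$. The \emph{backward path} from $z$ is $X_s=(t-s,x+B_s)$, $0\le s\le t$. A bounded continuous (super)caloric function is a (super)martingale along $X$, until $X$ leaves its domain.

\subsection{A Harnack inequality}

For $u\in\X$ and $k<\infty$, the set $\{u<k\}$ is open in $Q$. The results of this subsection use the equation only on such sets.

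\begin{lemma}[Maximum principle]\label{lem:max}
Let $u$ be admissible. Let $D\subset Q$ be either $[s_1,s_2]\times\T$ or $\{s_1\le s\le s_2,\ y_-(s)\le y\le y_+(s)\}$, where $y_\pm$ are continuous and $0<y_+-y_-<1$ on $(s_1,s_2]$. Let $v\in C(D)$, and let $u-v$ be caloric on $D^\circ\cap\{u<k\}$. If $m\coloneqq\sup_{\partial_pD}u+2\sup_D|v|<k$, then $u<k$ on $D$.
\end{lemma}

\begin{proof}
Otherwise, let $(s,y)$ be an earliest point of the compact set $D\cap\{u\ge k\}$. It does not lie on $\partial_pD$. Before time $s$, the classical maximum principle gives $u\le m$ on $D$. So $u$ is discontinuous at $(s,y)$, and hence $u(s,y)=\infty$. In the first case take $J=\T$. In the second case take a closed arc $J\subset(y_-(s),y_+(s))$ containing $y$, with endpoints so close to $y_\pm(s)$ that $u(s,\cdot)$ is finite there. Then $u\le m$ on $[s-\delta,s)\times J$ for small $\delta$, contradicting \ref{A1}.
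\end{proof}

Part (ii) of the next lemma rests on a weak form of a theorem of Davis \cite{D83}, for which we include a short proof.

\begin{lemma}\label{lem:BM}
\textup{(i)} For $L\ge1$ and $0<a<b$,
\[
\E\exp\Big(-L\int_a^b\one_{\{|B_s|\le L\sqrt s\}}\frac{\dd s}s\Big)\le(a/b)^{L-6}.
\]
\textup{(ii)} Let $u$ be admissible and $u(z)<k$. Almost surely, the backward path from $z$ does not leave $\{u<k\}$ for the first time at a point of $Z(u)$.
\end{lemma}

\begin{proof}
(i) Let $\ell=\log(b/a)$ and $\Xi=\int_a^b|B_s|s^{-3/2}\dd s$. Since $L\one_{\{|y|\le L\}}\ge L-|y|$, the exponent is at most $\Xi-L\ell$. We have $\E\Xi\le\sqrt2\,\ell$. By the inequalities of Cauchy--Schwarz and Hardy, $\Xi$ is a Lipschitz function of $B/\sqrt2$ along the Cameron--Martin space, with constant $\sqrt{8\ell}$. Gaussian concentration gives $\E e^\Xi\le e^{\sqrt2\ell+4\ell}\le e^{6\ell}$.

(ii) We claim that a.s.\ $\liminf_{s\downarrow0}|B_{t_0+s}-B_{t_0}|/\sqrt s\le10$ for all $t_0$. Fix $b>0$, and suppose that for some $t_0\le1/b$ we have $|B_{t_0+s}-B_{t_0}|>10\sqrt s$ for all $s\in(0,2b]$. Let $t'$ be the first point of $a^2\N$ after $t_0$. If $a$ is small, then $|B_{t'}-B_{t_0}|\le\sqrt a$ by H\"older continuity, and so $|B_{t'+s}-B_{t'}|>9\sqrt s$ on $[a,b]$. By (i), this has probability at most $(a/b)^3$ for each of the $O(a^{-2})$ possible $t'$. The claim follows as $a\to0$.

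Apply the claim to the time reversal of $B$. If the backward path first left $\{u<k\}$ at $z_0\in Z(u)$, there would be points of $\Gamma_{11}(z_0)\cap\{u<k\}$ converging to $z_0$. This contradicts \ref{A2}.
\end{proof}

The following proof adapts the crossing argument known from planar potential theory.

\begin{lemma}[Harnack inequality]\label{lem:harnack}
For each $\Lambda\ge1$ there is $c=c(\Lambda)\in(0,\frac14)$ with the following property. Let $u$ be admissible, let $k>0$ and $0<4\Lambda r<1$, and let
\[
D=[t_0-r^2,t_0+r^2]\times[x_0-2\Lambda r,x_0+2\Lambda r]\subset(0,T)\times\T.
\]
Suppose that $v\in C(D)$, $|v|\le ck$, and $u-v$ is caloric on $D^\circ\cap\{u<2k\}$. If $u(z_0)\ge2k$, then $u(z)>ck$ for all $z\in\Gamma_\Lambda(z_0)$ with $t=t_0+r^2$.
\end{lemma}

\begin{proof}
Suppose that $u(z)\le ck$. Stop the backward path from $z$ at the first time $\vartheta$ at which it meets $\{u\ge k\}\cup\partial_pD$. By Lemma \ref{lem:BM}(ii), $u-v$ is a bounded continuous martingale along the stopped path. Thus $\E u(X_\vartheta)\le3ck$, and $\P(u(X_\vartheta)\ge k)\le3c$.

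Consider the event that the path avoids the lateral sides of $D$, lies to the left of $x_0$ at time $t_0$, and lies to the right of $x_0$ at time $t_0-r^2$. By scaling, this event and its mirror image have probability at least some $p(\Lambda)>0$. Choose $c$ with $3c<p(\Lambda)$. Then $D\cap\{u<k\}$ contains two continuous graphs $y_\pm$ with $y_-(t_0)<x_0<y_+(t_0)$, which meet before time $t_0$. Apply Lemma \ref{lem:max}, at level $2k$, to the region between them from their last meeting before $t_0$ up to time $t_0$. Since $k+2ck<2k$, we get $u(z_0)<2k$, a contradiction.
\end{proof}

\subsection{Compactness}

We call $(u_n,\psi_n)$ an \emph{approximating sequence} if the $u_n$ are admissible, $u_n(0)=u_0$, the $\psi_n$ are bounded in $L^2(Q)$, and for every $k\in\N$ there are $\zeta_n^k\in C(\overline Q)$ with $\|\zeta_n^k\|_\infty\to0$ as $n\to\infty$ and
\begin{equation}\label{eq:approx}
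\Hh(u_n-\zeta_n^k)=f(u_n)+\sigma(u_n)\psi_n\quad\text{on }\{u_n<k\},\text{ for all large }n.
\end{equation}

\begin{proposition}\label{prop:cpt}
Every approximating sequence has a subsequence along which $\psi_n\to\psi$ weakly and $u_n\to u$ in $\X$, where $u$ is a generalized solution with control $\psi$. In particular, $I$ has compact sublevel sets.
\end{proposition}

\begin{proof}
Let $v_n^k=\zeta_n^k+\G\big(\one_{\{u_n<k\}}(f(u_n)+\sigma(u_n)\psi_n)\big)$. For fixed $k$, these functions are bounded and equicontinuous, and $u_n-v_n^k$ is caloric on $\{u_n<k\}$ for large $n$. By equicontinuity, there is $\delta_k>0$ such that $|v_n^k(t)-e^{(t-s)\partial_x^2}v_n^k(s)|\le\frac14$ for $0\le t-s\le\delta_k$. Let $D=[s,s']\times J\subset Q$, where $s'-s\le\delta_k$ and $J$ is a closed arc or $\T$. For large $n$, Lemma \ref{lem:max} gives
\begin{equation}\label{eq:short}
u_n\le k-1\text{ on }\partial_pD\quad\Longrightarrow\quad u_n<k\text{ on }D.
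\end{equation}
In particular, the $u_n$ are uniformly bounded on an initial time interval.

\emph{The limit.} Pass to a subsequence such that $\psi_n\to\psi$ weakly and the functions $w_{u_n}$ from Lemma \ref{lem:metric} converge uniformly. Let $Z\subset Q$ be the zero set of their limit. It is closed and has positive distance from $\{t=0\}$. Each $z\in Z$ is a limit of points $z_n$ with $u_n(z_n)\to\infty$. Near each $z\notin Z$, the $u_n$ are bounded by some $k-1$ for large $n$. They are then equicontinuous near $z$, since $u_n-v_n^k$ is bounded and caloric there. (Near $t=0$, it is the heat flow of $u_0-\zeta_n^k(0)$.) Along a further subsequence, $u_n$ converges locally uniformly on $Q\setminus Z$ to some $u$, and $\Hh u=f(u)+\sigma(u)\psi$ there. Set $u=\infty$ on $Z$. Then $u\in\X$, and \ref{C1} and \ref{C2} hold.

\emph{Condition \ref{A1}.} Let $s,t,J$ be as in \ref{A1}, with $u$ bounded on $[s,t)\times J$. There is $k$ such that $u\le k-2$ on the parabolic boundary of $[t-\delta,t+\delta]\times J$ for all small $\delta$. Take $2\delta\le\delta_k$. By \ref{C1} and \eqref{eq:short}, $u_n<k$ on this box for large $n$. Hence $\{t\}\times J$ does not meet $Z$.

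\emph{Conditions \ref{A2} and \ref{C3}.} Fix $\Lambda$ and $k$, and let $c=c(2\Lambda)$. Let $z_0\in Z$ and $z\in\Gamma_\Lambda(z_0)$, and choose $z_n\to z_0$ with $u_n(z_n)\to\infty$. Then $z\in\Gamma_{2\Lambda}(z_n)$ for large $n$. By equicontinuity, there is $s_{k,\Lambda}>0$ such that Lemma \ref{lem:harnack} applies at $z_n$, with $v=v_n^{2k}-v_n^{2k}(z)$, as soon as $t-t_0\le s_{k,\Lambda}$. Therefore
\[
\liminf_{n\to\infty}u_n(z)\ge ck\qquad\text{if }z_0\in Z,\ z\in\Gamma_\Lambda(z_0),\ t-t_0\le s_{k,\Lambda}.
\]
This proves \ref{A2}. For fixed $x$, all but countably many points of $\{t:(t,x)\in Z\}$ are limits of earlier points of this set. At those points the last display gives $u_n(t,x)\to\infty$. So $u_n\to u$ a.e., which proves \ref{C3}.

The last assertion follows by taking $\zeta_n^k=0$.
\end{proof}

\subsection{A Hardy inequality}\label{ss:hardy}

For the rest of this section, we fix $u$ with $I(u)<\infty$, together with a control $\psi$ that vanishes on $Z=Z(u)$. We write $O=O(u)$ and $F=f(u)+\sigma(u)\psi$ on $O$. Constants may depend on $u$. Put
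\[
q=\frac{2\gamma}{\gamma-1},\qquad L=q+7,\qquad\Lambda=2L,
\]
and define $\lambda\colon Q\to[0,\infty]$, with $\sup\varnothing=0$, by
\[
\lambda(z)=\sup\Big\{\frac{\Lambda}{t-t_0}:z_0\in Z,\ z\in\Gamma_\Lambda(z_0)\Big\}.
\]
This is a Borel function, and it is locally bounded on $O$. It will serve as a rate of absorption. The next lemma says that absorption at this rate has finite cost.

\begin{lemma}[Hardy inequality]\label{lem:hardy}
There is $c_0\in(0,1]$ with $u\ge c_0$ on $Q$. Moreover,
\[
g\coloneqq1+|\psi|+\one_O\lambda u^{1-\gamma}\in L^2(Q).
\]
\end{lemma}

\begin{proof}
On $\{u<1\}$ we have $F\ge-C(1+|\psi|)u$. So for $\theta>0$, the function $\log(u+\theta)+C\G(1+|\psi|)$ is supercaloric there. Follow the backward path until it leaves $\{u<1\}$ or reaches time $0$. By Lemma \ref{lem:BM}(ii),
\[
\log(u+\theta)\ge\log(1\wedge\min u_0)-C\|\G(1+|\psi|)\|_\infty.
\]
Letting $\theta\to0$ proves the first claim.

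For the second claim, it suffices to consider $z\in O$ at which $\lambda(z)$ is large. The supremum is attained, so $\lambda(z)=\Lambda r^{-2}$ with $z_0\in Z$, $z\in\Gamma_\Lambda(z_0)$ and $t-t_0=r^2$. Since $r$ is small and $Z$ has positive distance from $\{t=0\}$, the box $D$ of Lemma \ref{lem:harnack} lies in $(0,T)\times\T$. Let $k=u(z)/c(\Lambda)$ and $v=\G(\one_{D\cap\{u<2k\}}F)$. The conclusion of Lemma \ref{lem:harnack} fails, so $\sup_D|v|>u(z)$.

As $k\ge c_0$, we have $|F|\le Ck^\gamma(1+|\psi|)$ on $\{u<2k\}$. Let $p=7/4$. The heat kernel lies in $L^{p'}$ on bounded time intervals, since $p'<3$. H\"older's inequality gives
\[
u(z)\le Cu(z)^\gamma r^2\Big(r^{-3}\iint_D(1+|\psi|)^p\Big)^{1/p}.
\]
Thus $\lambda u^{1-\gamma}\le C\big(\mathcal M[(1+|\psi|)^p]\big)^{1/p}$ at $z$, where $\mathcal M$ is the parabolic Hardy--Littlewood maximal operator. The claim follows because $\mathcal M$ is bounded on $L^{2/p}$.
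\end{proof}

Now fix $T'\in(0,T)$, and let $Q'=[0,T']\times\T$, $Z'=Z\cap Q'$ and $O'=O\cap Q'$. With the parabolic distance $\dist(z,z')=|t-t'|^{1/2}\vee|x-x'|$, put
\[
N_r=\{z\in Q':\dist(z,Z')<r\}.
\]
We take $r$ so small that $N_{4r}$ does not meet $\{t=0\}$.

The next lemma will show that the absorption $\lambda y+y^\gamma$, acting outside $N_r$, shields $O'$ from any source in $N_r$. Its last step is a Keller--Osserman estimate, obtained with a power of a cutoff function as in \cite{BP84}. We write $\Hh^*=-\partial_t-\partial_x^2$.

\begin{lemma}\label{lem:test}
Let $K\subset O'$ be compact. For all small $r$, there is a continuous $\varphi\ge0$ on $Q'$ such that $\varphi=0$ on $N_r$, $\Hh^*\varphi$ is bounded, and a.e.\ on $Q'$,
\begin{equation}\label{eq:test}
(\Hh^*\varphi+\lambda\varphi)y+\varphi y^\gamma\ge\one_Ky-C_Kr\qquad\text{for all }y\ge0.
\end{equation}
Here $\lambda\varphi\coloneqq0$ on $N_r$, and $C_K$ does not depend on $r$.
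\end{lemma}

\begin{proof}
Let $\lambda_r=\lambda\wedge\Lambda r^{-2}$, and let $\Phi$ solve $\Hh^*\Phi+\lambda_r\Phi=\one_K$ with $\Phi(T')=0$. By the Feynman--Kac formula,
\[
\Phi(z)=\int_0^{T'-t}\E\Big[\one_K(t+s,x+B_s)\exp\Big(-\int_0^s\lambda_r(t+s',x+B_{s'})\dd s'\Big)\Big]\dd s.
\]
Let $\dist(z,z_0)<4r$ with $z_0\in Z'$. If $s\ge32r^2$ and $|B_s|\le L\sqrt s$, then $s/2\le t+s-t_0\le2s$ and
\[
|x+B_s-x_0|\le(L+1)\sqrt s\le\Lambda\sqrt{t+s-t_0}.
\]
Hence $\lambda_r(t+s,x+B_s)\ge L/s$. By Lemma \ref{lem:BM}(i) with $a=32r^2$ and $b=r$, the expectation is at most $(32r)^{q+1}$ for $s\ge r$. For $s\le r$ it is at most $2e^{-c_K/r}$, because $K$ has positive distance from $Z'$. Thus $0\le\Phi\le C_Kr^{q+1}$ and $|\Hh^*\Phi|\le C_Kr^{q-1}$ on $N_{4r}$. Extend $\Phi$ by zero after time $T'$. The interior gradient estimate gives $|\partial_x\Phi|\le C_Kr^q$ on $N_{3r}$.

Choose a smooth $\xi\colon Q'\to[0,1]$ with $\xi=0$ on $N_r$, $\xi=1$ outside $N_{3r}$, and $|\partial_t\xi|+|\partial_x^2\xi|+|\partial_x\xi|^2\le Cr^{-2}$. Put $\varphi=(\Phi+r^{q+1})\xi^q$. Since $q>2$ and $\xi=1$ on $K$,
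\[
\Hh^*\varphi+\lambda\varphi\ge\one_K-C_Kr^{q-1}\xi^{q-2},\qquad\varphi\ge r^{q+1}\xi^q.
\]
Let $\bar y=(r\xi)^{q-2}y$. As $(q-2)\gamma=q$, the left side of \eqref{eq:test} is at least $\one_Ky+r(\bar y^\gamma-C_K\bar y)$. The last bracket is bounded below.
\end{proof}

\subsection{Approximation by bounded solutions}

Let $U\subset Q'$ be relatively open. We say that $z'$ is \emph{reachable} from $z$ in $U$ if $t<t'$ and the two points are joined in $U$ by the graph of a continuous function of time. The points reachable from $z$ form a relatively open set.

An \emph{$\eta$-seed} is a box $P=[s-\rho^2,s]\times[y-\rho,y+\rho]\subset N_r\cap O$, together with a number $b\ge1$, such that
\[
u\ge b\text{ on }P,\qquad b^{2-2\gamma}\rho^{-1}+\rho^3\le\eta.
\]
We will see that any amount of mass can be created in a seed at cost $O(\eta)$.

\begin{lemma}\label{lem:seeds}
For each small $r$ there is $m\in\N$ with the following property. For every $\eta>0$, there are at most $m$ $\eta$-seeds such that each point of $Z'$ is reachable in $N_r$ from the centre of one of them.
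\end{lemma}

\begin{proof}
Cover the compact set $Z'$ by small closed rectangles $D_1,\dots,D_m\subset N_r$, each of which meets $Z'$. Let $z_i$ be an earliest point of $D_i\cap Z'$. If $z_i$ is reachable from a point, then so is all of $D_i\cap Z'$: leave the path just before it arrives at $z_i$, and continue along a straight line. Call a point \emph{good} if for every $\eta$ it is reachable in $N_r$ from the centre of an $\eta$-seed. It suffices to show that each $z_i$ is good.

Suppose not, and let $z_i=(t,x)$ be an earliest one that is not good. Then all points of $Z'$ before time $t$ are good. If $\{t\}\times\T\subset N_r$, let $J=\T$. Otherwise, the component of $x$ in the time-$t$ slice of $N_r$ is an open arc, and $u(t,\cdot)$ is finite at its endpoints. Let $J$ be a closed subarc which contains $x$ and has the same property. For small $\delta$, the set $D=[t-\delta,t]\times J$ lies in $N_r$, and its lateral sides lie in $O$.

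The set $D$ contains no point of $Z$ before time $t$, since $z_i$ would be reachable from that good point. So $u$ is continuous on $[t-\delta,t)\times J$ and bounded near $\partial_pD$. By \ref{A1}, it is unbounded on $[t-\delta,t)\times J$. For large $b$, let $z_b=(t_b,x_b)$ be an earliest point of $D\cap\{u\ge2b\}$. Then $t_b<t$ and $u(z_b)=2b$, and $z_b$ stays away from $\partial_pD$. Fix $M\ge1$, put $\varrho=Mb^{2-2\gamma}$, and define
\[
u_b(s,y)=b^{-1}u(t_b+\varrho^2s,x_b+\varrho y),\qquad(s,y)\in[-1,0]\times[-1,1].
\]
Then $0\le u_b\le2=u_b(0,0)$. With $P_b=[t_b-\varrho^2,t_b]\times[x_b-\varrho,x_b+\varrho]$, we have
\[
\|\Hh u_b\|_{L^2}=\varrho^{1/2}b^{-1}\|F\|_{L^2(P_b)}\le C\sqrt M\,\big\|1+|\psi|\big\|_{L^2(P_b)}\to0\qquad\text{as }b\to\infty.
\]
By the interior H\"older estimate, $u_b\ge1$ on $[-c^2,0]\times[-c,c]$ for large $b$, with an absolute constant $c>0$. This gives a box with $\rho=c\varrho$ on which $u\ge b$, and $b^{2-2\gamma}\rho^{-1}=(cM)^{-1}$. It is an $\eta$-seed if first $M$ and then $b$ are large. The point $z_i$ is reachable from its centre, so $z_i$ is good, a contradiction.
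\end{proof}

\begin{proposition}\label{prop:rec}
For each small $r$, there is a continuous solution $u_r\colon Q'\to[c_0,\infty)$ of \eqref{eq:skel}, with control $\psi_r\in L^2(Q')$, such that the following holds as $r\to0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{Ra} $u_r\to u$ locally uniformly on $O'$, and $u_r\ge1/r$ on $Z'$.
\item\label{Rb} On $Q'\setminus N_r$ we have $u_r\ge u$ and $|\psi_r|\le Cg$, with $C$ independent of $r$. Moreover, $\one_{Q'\setminus N_r}\psi_r\to\psi$ in $L^2(Q')$.
\item\label{Rc} $\|\psi_r^+\|_{L^2(N_r)}\to0$.
\end{enumerate}
If $f(y)=o(y^\gamma)$, one can also arrange that $\|\psi_r\|_{L^2(N_r)}\to0$.
\end{proposition}

\begin{proof}
If $Z'=\varnothing$, take $u_r=u$. Otherwise fix $r$, and let $C_1=2^\gamma C_0$.

\emph{Step 1: the source.} Let $\omega\colon\R^2\to[0,1]$ be smooth, equal to $0$ near the centre of $(-1,0)\times(-1,1)$, and equal to $1$ outside a compact subset of this box. For $\theta\in(0,1)$, put
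\[
E=(\theta+(1-\theta)\omega)^{-2/(\gamma-1)}-1.
\]
Since $\frac2{\gamma-1}+2=\frac{2\gamma}{\gamma-1}$, we have $|\Hh E|\le C(1+E)^\gamma$ uniformly in $\theta$.

Take $\eta$-seeds $(P_j,b_j)$ with radii $\rho_j$ from Lemma \ref{lem:seeds}. Let $E_j$ be $b_jE$, transported to $P_j$ by parabolic scaling. Then
\begin{equation}\label{eq:S}
S\coloneqq\sum_j\big((\Hh E_j)^++C_1E_j^\gamma\big)\le\sum_jg_j(b_j+E_j)^\gamma,\qquad g_j\coloneqq C(\rho_j^{-2}b_j^{1-\gamma}+1)\one_{P_j}.
\end{equation}
Here $\|g_j\|_{L^2}^2\le C\eta$. The number of seeds is bounded independently of $\eta$, so we can fix $\eta$ such that $g_*=\sum_jg_j$ satisfies $\|g_*\|_{L^2}\le r$.

The points reachable in $N_r$ from the centres of the seeds form a neighbourhood of $Z'$ in $Q'$. Inside it, choose a finite union $R$ of small closed rectangles $R_l$ that is again a neighbourhood of $Z'$. Choose a smooth $\chi\colon Q'\to[0,1]$ with $\chi=0$ near $Z'$ and $\chi=1$ outside $R$. Then $\chi u$ is continuous, and $\Hh(\chi u)\in L^2(Q')$ by interior regularity. Fix
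\begin{equation}\label{eq:A}
A\ge\max\{1/r,\ \max_jb_j,\ \max\chi u\}\quad\text{with}\quad A^{-\gamma}\|\Hh(\chi u)\|_{L^2}\le r.
\end{equation}
If $f(y)=o(y^\gamma)$, we also require $|f|\le r\sigma$ on $[A,\infty)$.

\emph{Step 2: covering the singular set.} For a relatively open set $U\subset N_r$, let $e\ge0$ be the solution of
\begin{equation}\label{eq:e}
\Hh e=S-\one_{Q'\setminus N_r}\lambda e-C_1\one_{Q'\setminus U}e^\gamma,\qquad e(0)=0.
\end{equation}
The coefficients are bounded and the absorption is monotone. So $e$ exists and is continuous, and the comparison principle holds. Each $E_j$ is a subsolution. Hence $e\ge E_j$, and as $\theta\to0$ we have $e\to\infty$ uniformly near the centres of the seeds.

On $U$, the function $e$ is supercaloric. If $z$ is reachable in $U$ from a centre, the backward path from $z$ comes near that centre without leaving $U$ with positive probability, locally uniformly in $z$. Thus $e\to\infty$ uniformly on compact sets of such points, as $\theta\to0$.

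We now choose $U$ and $\theta$ such that
\begin{equation}\label{eq:eA}
e\ge A\quad\text{on }R.
\end{equation}
If $f(y)=o(y^\gamma)$, take $U=N_r$ and $\theta$ small.

In the general case, choose $h>0$ with $C_1(2A)^\gamma h^2\le A$. Cut each $R_l$ along lines $x=\mathrm{const}$ into cells of width at most $h$. Let $\Sigma$ be the union of the parabolic boundaries of the cells. For each $l$, take a graph in $N_r$ from the centre of a seed to a point on the bottom of $R_l$. These graphs and $\Sigma$ form a compact null set. Let $U\subset N_r$ be an open neighbourhood of it with measure $|U|\le r$.

The whole bottom of each $R_l$ is reachable in $U$, as at the start of the proof of Lemma \ref{lem:seeds}. Hence so is all of $\Sigma$, and $e\ge2A$ on $\Sigma$ for small $\theta$. On a cell with sides $x_1<x_2$, the function
\[
2A-\tfrac12C_1(2A)^\gamma(x-x_1)(x_2-x)
\]
takes values in $[A,2A]$ and is a subsolution of \eqref{eq:e}. This proves \eqref{eq:eA}.

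\emph{Step 3: the excess vanishes.} Let $K\subset O'$ be compact, and test \eqref{eq:e} with $\varphi$ from Lemma \ref{lem:test}. Since $\varphi=0$ on $N_r$ and $e(T')\varphi(T')\ge0$, we get
\[
\iint_{Q'}\big[(\Hh^*\varphi+\lambda\varphi)e+\varphi e^\gamma\big]\le0,\qquad\text{hence}\qquad\iint_Ke\le C_KTr.
\]
Extended by zero to negative times, $e$ is subcaloric away from $N_r$. By the local maximum estimate for subcaloric functions, $e\to0$ locally uniformly on $O'$ as $r\to0$. Define
\[
u_r=\chi u+e.
\]
Then $u_r\ge A$ on $R$, and $u_r=u+e$ outside $R$. So $u_r\ge c_0$, and \ref{Ra} holds.

\emph{Step 4: the cost.} The function $u_r$ solves \eqref{eq:skel} with
\[
\psi_r=\frac{\Hh(\chi u)+S-\one_{Q'\setminus N_r}\lambda e-C_1\one_{Q'\setminus U}e^\gamma-f(u_r)}{\sigma(u_r)}.
\]
On $[c_0,\infty)$ we have $\sigma(y)\asymp y^\gamma$ and $|f(y)|\le Cy^\gamma$. On $P_j$ we have $u_r\ge b_j$ and $u_r\ge E_j$. So \eqref{eq:S} gives $S/\sigma(u_r)\le Cg_*$.

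Outside $R$ we have $\Hh(\chi u)=F$ and $u_r=u+e$. Hence $|\psi_r|\le C(g+g_*)$ there, and $g_*=0$ outside $N_r$. By Step 3, $\psi_r\to\psi$ a.e.\ on $O'$. Lemma \ref{lem:hardy} and dominated convergence give \ref{Rb}. Also $\|\psi_r\|_{L^2(N_r\setminus R)}\to0$, since $|N_r\setminus Z'|\to0$.

On $R$, the first two terms in the numerator contribute $O(r)$ in $L^2$, by \eqref{eq:A} and the choice of $\eta$. The third term vanishes. If $f(y)=o(y^\gamma)$, the fourth term vanishes and the fifth contributes $O(r)$. This proves the last assertion. In the general case, $1\le u_r\le2e$ on $R$, so $|f(u_r)|\le C_1e^\gamma$. The sum of the last two terms is therefore nonpositive on $R\setminus U$. On $R\cap U$ it contributes $O(\sqrt r)$ in $L^2$. This proves \ref{Rc}.
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:reg}}\label{sec:proofs}

We treat both theorems together, with $(f_\eps,\sigma_\eps)=(f,\sigma)$ in the case of Theorem \ref{th:main}. For a predictable $\Psi$, the stochastic control problem is
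\begin{equation}\label{eq:ctrl}
\Hh U=f_\eps(U)+\sigma_\eps(U)\Psi+\sqrt\eps\,\sigma_\eps(U)\dot W,\qquad U(0)=u_0.
\end{equation}
Let $U\ge0$ be a continuous solution on $[0,T]$. For $k\in\N$, let $\zeta^k$ be the stochastic convolution that solves $\Hh\zeta^k=\sqrt\eps\,\sigma(U\wedge k)\dot W$, $\zeta^k(0)=0$. Its integrand is bounded, so the standard maximal estimate gives
\begin{equation}\label{eq:zeta}
\E\|\zeta^k\|_\infty^2\le C_k\eps.
\end{equation}

\begin{lemma}\label{lem:as}
Let $\sum_n\eps_n<\infty$ and $M<\infty$. On a common probability space, let $U_n\ge0$ be continuous solutions of \eqref{eq:ctrl} with $\eps=\eps_n$ and controls $\Psi_n$ satisfying $\|\Psi_n\|_{L^2(Q)}\le M$ a.s. The driving noise may depend on $n$. Then $(U_n,\Psi_n)$ is a.s.\ an approximating sequence.
\end{lemma}

\begin{proof}
By \eqref{eq:zeta}, a.s.\ $\|\zeta_n^k\|_\infty\to0$ for all $k$. Let $k\le k_{\eps_n}$. When the equation for $U_n-\zeta_n^k$ is tested with $\phi$, the stochastic term is
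\[
\sqrt{\eps_n}\iint\phi\,\big(\sigma_{\eps_n}(U_n)-\sigma(U_n\wedge k)\big)\dd W.
\]
On the event $\operatorname{supp}\phi\subset\{U_n<k\}$, its quadratic variation is zero, so it vanishes a.s.\ on that event. Using a countable dense set of test functions in each rational rectangle, we obtain \eqref{eq:approx}.
\end{proof}

Compactness of the sublevel sets of $I$ was shown in Proposition \ref{prop:cpt}. We now prove the two bounds.

\subsection{The upper bound}

The solution $u^\eps$ is a measurable function of the noise. For bounded continuous $\Theta\colon\X\to\R$, the variational formula of Budhiraja and Dupuis \cite{BD00} (see \cite{BDM08} for space-time white noise), together with Girsanov's theorem, states that
\[
-\eps\log\E e^{-\Theta(u^\eps)/\eps}=\inf_\Psi\E\big[\tfrac12\|\Psi\|_{L^2(Q)}^2+\Theta(U)\big].
\]
Here $\Psi$ ranges over predictable controls with bounded $L^2(Q)$-norm, and $U$ solves \eqref{eq:ctrl}. Moreover, for each $\eta>0$ there is $M$, independent of $\eps$, such that the restriction $\|\Psi\|_{L^2(Q)}\le M$ increases the infimum by at most $\eta$. This follows by stopping the control, as in \cite{BD00}.

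Take a summable sequence $\eps_n$ along which the left side tends to its lower limit. Take $2\eta$-optimal controls $\Psi_n$ of norm at most $M$. By Lemma \ref{lem:as} and Proposition \ref{prop:cpt}, applied pathwise,
\[
\liminf_{n\to\infty}\big[\tfrac12\|\Psi_n\|_{L^2(Q)}^2+\Theta(U_n)\big]\ge\inf_\X(I+\Theta)\qquad\text{a.s.}
\]
Fatou's lemma and $\eta\to0$ give $\limsup_{\eps\downarrow0}\eps\log\E e^{-\Theta(u^\eps)/\eps}\le-\inf_\X(I+\Theta)$. For a nonempty closed set $E$, take $\Theta=j(1\wedge d(\cdot,E))$ and let $j\to\infty$. Since $I$ has compact sublevel sets, $\inf_\X(I+\Theta)\to\inf_EI$. This is the upper bound.

\subsection{The lower bound}

Let $I(u)<\infty$ and $T'\in(0,T)$. We use the notation of Subsection \ref{ss:hardy} and Proposition \ref{prop:rec}. Let $G=\{v\in\X:d(u,v)<4(T-T')\}$. It suffices to show that every sequence $\eps\to0$ has a subsequence $(\eps_n)$ with
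\begin{equation}\label{eq:low}
\liminf_{n\to\infty}\eps_n\log\P(u^{\eps_n}\in G)\ge-I(u).
\end{equation}

\emph{Step 1: a feedback control.} We define $\Psi_r(z,y)$ for $z\in Q$ and $y\ge0$. For $t>T'$, put $\Psi_r=0$. In the case of Theorem \ref{th:reg}, put $\Psi_r(z,y)=\psi_r(z)$ on $Q'$, with $\psi_r$ as in the last assertion of Proposition \ref{prop:rec}. In the case of Theorem \ref{th:main}, put on $Q'$
\[
\Psi_r(z,y)=\begin{cases}
\psi_r^+,&z\in N_r,\\
\psi_r,&z\notin N_r,\ y\le u_r,\\
\sigma(y)^{-1}\big[\Hh u_r-\lambda\cdot(y-u_r)-(y-u_r)^\gamma-f(y)\big],&z\notin N_r,\ y>u_r.
\end{cases}
\]
So on $N_r$ we do not pay for holding the solution down. Outside $N_r$, Proposition \ref{prop:rec}\ref{Rb} gives $|\Psi_r|\le Cg$, with $C$ independent of $r$ and $y$.

The process $\Psi(z)=\Psi_r(z,u^\eps(z))$ is predictable, and its $L^2(Q)$-norm is bounded by a constant, uniformly in $\eps$ and small $r$. Define $\P_{r,\eps}$ by the density $\exp\big(\eps^{-1/2}\iint\Psi\dd W-\frac1{2\eps}\|\Psi\|_{L^2}^2\big)$. By Girsanov's theorem, $u^\eps$ solves \eqref{eq:ctrl} under $\P_{r,\eps}$ with a new white noise. The relative entropy of $\P_{r,\eps}$ with respect to $\P$ is $\frac1{2\eps}\E_{r,\eps}\|\Psi\|_{L^2}^2$.

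\emph{Step 2: comparison with $u_r$.} Fix $r$ and an integer $k>\max u_r+1$. Under $\P_{r,\eps}$, put $V=u^\eps-u_r$ on $Q'$ and $\delta=\|\zeta^k\|_\infty$.

Consider first Theorem \ref{th:reg}, with $k_\eps\ge k$. Until $u^\eps$ first reaches the level $k$, we have $|V|\le\delta+C_r\G\big((1+|\psi_r|)|V|\big)$. By the Cauchy--Schwarz inequality,
\[
\|V(t)\|_\infty^2\le2\delta^2+C_r\int_0^t(t-s)^{-1/2}\|V(s)\|_\infty^2\dd s.
\]
The singular Gr\"onwall inequality gives $|V|\le C_r\delta$. For small $\delta$ the level $k$ is thus not reached. So $\|V\|_\infty\to0$ in probability as $\eps\to0$.

Now consider Theorem \ref{th:main}. Here $u^\eps$ can become very large on $N_r$, and we estimate $V^-$ and $V^+$ separately. Let $w=\zeta^k-V-\delta$. On the open set $\{w>0\}$ we have $u^\eps<u_r$, hence $\Psi\ge\psi_r$. As in Lemma \ref{lem:as}, the noise cancels on this set, and so
\[
\Hh w\le f(u_r)-f(u^\eps)+(\sigma(u_r)-\sigma(u^\eps))\psi_r\le C_r(1+|\psi_r|)(w^++2\delta)\quad\text{on }\{w>0\}.
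\]
Since $w(0)\le0$, the maximum principle gives $w^+\le C_r\G\big((1+|\psi_r|)(w^++2\delta)\big)$. The Gr\"onwall argument above and \eqref{eq:zeta} yield
\begin{equation}\label{eq:Vm}
\E_{r,\eps}\|V^-\|_\infty\le C_r\sqrt\eps.
\end{equation}

Outside $N_r$, the choice of $\Psi_r$ gives
\[
\Hh V=-\lambda V^+-(V^+)^\gamma+\mathcal R+\sqrt\eps\,\sigma(u^\eps)\dot W,\qquad|\mathcal R|\le C_r(1+|\psi_r|)V^-.
\]
Let $K\subset O'$ be compact and $r$ small, and test with $\varphi$ from Lemma \ref{lem:test}. For a continuous local martingale $M_t$ with $M_0=0$, we obtain
\[
\int_\T V(t)\varphi(t)+\int_0^t\!\!\int_\T\big[V\Hh^*\varphi+(\lambda V^++(V^+)^\gamma)\varphi\big]=\int_0^t\!\!\int_\T\mathcal R\varphi+M_t.
\]
By \eqref{eq:test}, it follows that $\int_0^t\int_\T\one_KV^+\le C_KTr+C_{r,K}\|V^-\|_\infty+M_t$. Localization, monotone convergence and \eqref{eq:Vm} give
\begin{equation}\label{eq:Vp}
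\E_{r,\eps}\iint_KV^+\le C_KTr+C_{r,K}\sqrt\eps.
\end{equation}

\emph{Step 3: passage to the limit.} Take an exhaustion of $O'$ by compact sets $K_n$. Choose first $r_n\to0$ and then a summable subsequence $\eps_n$, both decreasing fast enough. Work on the product of the probability spaces with measures $\P_{r_n,\eps_n}$, and write $U_n$, $V_n$, $\Psi_n$ for the corresponding processes. By Step 2, the Borel--Cantelli lemma and Lemma \ref{lem:as}, a.s.\ $(U_n,\Psi_n)$ is an approximating sequence and
\[
\|V_n^-\|_\infty\to0,\qquad V_n\to0\ \text{ in }L^1_{\mathrm{loc}}(O').
\]
By Proposition \ref{prop:cpt}, $(U_n)$ is relatively compact in $\X$, and each limit point $v$ is admissible. We claim that $v=u$ on $[0,T')\times\T$.

By Proposition \ref{prop:rec}\ref{Ra}, $U_n\to\infty$ on $Z'$, so $Z'\subset Z(v)$. By \ref{C3}, $v=u$ a.e.\ on $O'$. If $z_0\in O'\cap Z(v)$ and $t_0<T'$, then \ref{A2} makes $v$ essentially unbounded near $z_0$, whereas $u$ is bounded there. So the singular sets of $u$ and $v$ agree before time $T'$, and the claim follows by continuity. Lemma \ref{lem:metric} now gives $U_n\in G$ for large $n$, a.s. Hence
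\[
\P_{r_n,\eps_n}(u^{\eps_n}\in G)\to1.
\]

It remains to compute the cost. On $N_{r_n}$, the $L^2$-norm of $\Psi_n$ is deterministic and tends to zero, by Proposition \ref{prop:rec}. On each compact subset of $O'$, $\Psi_n-\psi_{r_n}\to0$ in measure, because $V_n\to0$ in measure and $u_{r_n}$ stays bounded. Since $|\Psi_n|\le Cg$ outside $N_{r_n}$, dominated convergence gives
\[
\tfrac12\E\|\Psi_n\|_{L^2(Q)}^2\to\tfrac12\|\psi\|_{L^2(Q')}^2\le I(u).
\]
Finally, the entropy inequality
\[
\P_{r_n,\eps_n}(u^{\eps_n}\in G)\,\log\frac1{\P(u^{\eps_n}\in G)}\le\log2+\frac1{2\eps_n}\E\|\Psi_n\|_{L^2(Q)}^2
\]
yields \eqref{eq:low}. This completes the proof of Theorem \ref{th:main} and of Theorem \ref{th:reg}\ref{reg2}.\qed

\begin{proof}[Proof of Theorem \ref{th:reg}\ref{reg1}]
The function $I$ is lower semicontinuous and $I\le I_0$, so the envelope is at least $I$. Conversely, let $I(u)<\infty$. Continue $u_r$ from Proposition \ref{prop:rec} by the heat flow on $[T',T]$. This uses the control $-f(u_r)/\sigma(u_r)$, which is uniformly bounded because $u_r\ge c_0$. Thus $\limsup_{r\to0}I_0(u_r)\le I(u)+C(T-T')$. As in Step 3 above, every limit point of $(u_r)$ agrees with $u$ before time $T'$. So $\limsup_{r\to0}d(u_r,u)\le3(T-T')$. Now let $T'\uparrow T$.
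\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Mueller's equation}

Let $f=0$ and $\sigma(y)=y^\gamma$. For $1<\gamma\le3/2$, the solution of \eqref{eq:SPDE} is global by \cite{M91,S23}. Theorems \ref{th:main} and \ref{th:reg} therefore give the following.

\begin{corollary}
For $1<\gamma\le3/2$, the solutions of $\Hh u^\eps=\sqrt\eps\,(u^\eps)^\gamma\dot W$, $u^\eps(0)=u_0$, satisfy the LDP on $\X$. The rate function is
\[
I(u)=\frac12\iint_{\{u<\infty\}}\frac{(\partial_tu-\partial_x^2u)^2}{u^{2\gamma}}\dd x\dd t
\]
on generalized solutions, and is infinite elsewhere. For $\gamma>3/2$, the same holds with the noise coefficient $(y\wedge k_\eps)^\gamma$, for any $k_\eps\to\infty$.
\end{corollary}

\subsection{Blow-up prevented by noise}

Let $f(y)=y^\beta$ and $\sigma(y)=y^\gamma$ with $1<\beta\le\gamma\le3/2$. Salins \cite{S24} proved that the solution of \eqref{eq:SPDE} is global whenever $\frac{1+\beta}2<\gamma\le\frac32$, so Theorem \ref{th:main} applies. For $\eps=0$, the solution blows up at a finite time $t_*$. Let $T>t_*$. Define $u_*$ to be this solution before time $t_*$, and $u_*=\infty$ on $[t_*,T)\times\T$. This continuation is the complete blow-up of Baras and Cohen \cite{BC87}. Vanishing noise selects it.

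\begin{corollary}[Zero-noise limit]\label{cor:zero}
The path $u_*$ is the only zero of $I$. Consequently, for every $\delta>0$,
\[
\limsup_{\eps\downarrow0}\eps\log\P(d(u^\eps,u_*)\ge\delta)<0.
\]
\end{corollary}

\begin{proof}
The path $u_*$ is a generalized solution with $\psi=0$. Conversely, let $I(u)=0$. By local uniqueness and \ref{A1} with $J=\T$, we have $u=u_*$ before time $t_*$. The mass $m(s)=\int_\T u(s)$ is unbounded on $[0,t_*)$. Indeed, otherwise the estimate
\[
\|u(t)\|_\infty\le\|u_0\|_\infty+C\int_0^t(t-s)^{-1/2}m(s)\|u(s)\|_\infty^{\beta-1}\dd s
\]
and $\beta-1<1$ would exclude blow-up.

Let $s<t_*<t$. The function $u$ is supercaloric on $\{u<k\}$. By Lemma \ref{lem:BM}(ii), $u(z)\ge\E[(u\wedge k)(X_{t-s})]$ for every $k$. Letting $k\to\infty$ gives $u(z)\ge c\,m(s)$, where $c>0$ does not depend on $s$. Hence $u=\infty$ for $t>t_*$, and also for $t=t_*$ because $Z(u)$ is closed. The last claim follows from the upper bound and the compactness of the sublevel sets.
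\end{proof}

We finish by showing that the condition $f(y)=o(y^\gamma)$ cannot be dropped from Theorem \ref{th:reg}\ref{reg1}.

\begin{proposition}\label{prop:gap}
Let $1<\beta=\gamma\le3/2$ and $u_0\equiv1$, so that $t_*=1/(\gamma-1)$. Then $I(u_*)=0$, whereas
\[
\liminf_{n\to\infty}I_0(u_n)\ge\tfrac12(T-t_*)\qquad\text{whenever }u_n\to u_*\text{ in }\X.
\]
\end{proposition}

\begin{proof}
We may assume that $u_n$ is a bounded solution of \eqref{eq:skel}, with control $\psi_n$. Put $y_n(t)=(\gamma-1)^{-1}\int_\T u_n(t)^{1-\gamma}\ge0$. Integration by parts gives
\[
y_n'=-\gamma\int_\T u_n^{-\gamma-1}|\partial_xu_n|^2-\int_\T(1+\psi_n)\le-\int_\T(1+\psi_n).
\]
Hence $\int_s^T\int_\T(1+\psi_n)\le y_n(s)$. For $0<s<t_*$, we have $y_n(s)\to t_*-s$ by \ref{C1}. So $\liminf_n\int_s^T\int_\T(-\psi_n)\ge T-t_*$. The Cauchy--Schwarz inequality gives $\liminf_n\|\psi_n\|_{L^2}^2\ge(T-t_*)^2/(T-s)$. Now let $s\uparrow t_*$.
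\end{proof}

A bounded skeleton solution that stays near infinity must pay for cancelling the drift. In \eqref{eq:SPDE}, the noise keeps the solution finite at no exponential cost, however small $\eps$ is.

\end{document}
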